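\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{Q.e.d.}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\I}{\mathcal I}
\newcommand{\Cc}{\mathcal C}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}
\begin{document}
\title{Transversally Holomorphic Twistor Spaces\\ of Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
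\maketitle
{\def\thefootnote{*}\footnotetext[1]{{\it Mathematics Subject
Classification} 53C12, 53C28.\newline\indent{\it Key words and phrases}:
Foliations, twistor spaces, projective structures, totally real immersions.}}

\begin{center}\begin{minipage}{12cm}
A{\footnotesize BSTRACT. A foliation $\F$ of codimension $2q$ lifts to a
foliation $\hat\F$ of its transversal twistor space. We determine all the
transversally holomorphic structures of $\hat\F$ that induce $J$ on the base
at each point $J$, without assuming that they come from a connection. For
$q\geq2$ they correspond bijectively to the atlases of transversally totally
real maps into $\C\PP^{2q}$, with projective transition maps, on the
orientation cover. Their existence forces $\F$ to be transversally projective,
but not transversally projectively flat. For manifolds, existence is a purely
topological condition; for a closed oriented four-manifold it is the vanishing
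of the signature. In codimension two, we give a compact example where $\hat\F$
has such a structure although $\F$ is not transversally projective.}
\end{minipage}\end{center}

\noindent
Let $\F$ be a foliation of codimension $2q$. The complex structures of the
fibers of its transversal bundle form the twistor space $\Z(\F)$, on which $\F$
has a natural lift $\hat\F$. Vaisman \cite{V} associated two transversal almost
complex structures $\I_1,\I_2$ of $\hat\F$ with each Bott connection. He proved
that $\I_1$ is projectable for some Bott connection iff $\F$ is transversally
projective. For $q\geq3$ and a torsionless connection, he also proved that its
integrability then amounts to projective flatness. For manifolds, the
construction is studied in \cite{OR}, and Burstall and Rawnsley \cite{BR}
showed that integrability means projective flatness for every $q\geq2$,
whatever the torsion. Pantilie \cite{Pa} gave the torsion and curvature
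criterion of integrability for complex valued connections. Quaternionic,
Riemannian and symplectic versions are treated in \cite{PV,MW,CGR}.

In all these results the almost complex structure is defined by a connection.
We remove this hypothesis and keep only the \emph{tautological} property: at
the point $J$, the projection to the base is complex linear with respect to
$J$. One might expect that, for $q\geq2$, an integrable structure with this
property still exists only if $\F$ is transversally projectively flat. This is
false for every $q\geq2$. Our main result (Theorem \ref{main}) says that the
integrable tautological structures are classified by what we call complex
homographic structures, in which the charts into $\R\PP^{2q}$ are replaced by
totally real immersions into $\C\PP^{2q}$. The projectability theorem of
\cite{V} remains true without the connection, provided that the Nijenhuis
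tensor vanishes on vertical vectors (Theorem \ref{proj}).

For manifolds, the classification gives a necessary and sufficient topological
condition of existence (Theorem \ref{exist}). For instance, the only closed
simply connected manifolds of dimension $2q\geq4$ on which a real connection
yields an integrable structure are the spheres, whereas a tautological complex
structure exists over such a manifold iff its complexified tangent bundle is
trivial. Examples show that no such condition suffices for general foliations,
and that the hypotheses of Theorem \ref{proj}, including $q\geq2$, are needed.

In twistor theory with compact fibers, it is a familiar idea that holomorphic
dependence on the fiber forces polynomial dependence. Our fibers are not
compact, and we use Bochner's tube theorem instead. We also use Weyl's
argument for projective flatness, in the form of \cite{BR}, and Gromov's
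$h$-principle for totally real immersions.

\section{Recall on foliations and twistor spaces}

All objects are of class $C^\infty$, and a superscript $c$ denotes
complexification. Let $(M,\F)$ be a foliated manifold of codimension $s=2q$,
and put $N=TM/T\F$. The foliation is given by submersions $U_\alpha\to B_\alpha$,
with connected fibers, onto domains of $\R^s$. These domains are the
\emph{slices}, and they are related by local diffeomorphisms, the
\emph{transition maps}. A \emph{projectable} object is a family of objects on
the slices that is preserved by the transition maps \cite{Mol}. A manifold is
regarded as foliated by its points.

The twistor space is the bundle
\[
Q:\Z(\F)=\{J\in \mathrm{End}\,N_x\;:\;J^2=-Id,\ x\in M\}\longrightarrow M .
\]
The slices of $\hat\F$ are the twistor spaces $\Z(B_\alpha)$. Each fiber of $Q$
has two components, one for each orientation of $N_x$. Let $M^o\to M$ be the
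double cover of these orientations, and $\F^o$ the lift of $\F$ to $M^o$. If $N$
is orientable, $(M^o,\F^o)$ consists of two copies of $(M,\F)$. The slices of
$\F^o$ are the oriented slices $B$ of $\F$, and $\Z^+(B)$ denotes the space of
the complex structures that induce the orientation of $B$. Thus, a projectable
object of $\hat\F$ is a family of objects on the spaces $\Z^+(B)$, invariant
under the transition maps of $\F^o$.

A \emph{complex connection} on $B$ is a linear connection on $T^cB$. In
coordinates, $\nabla_XY=XY+\Gamma(X,Y)$, with a complex bilinear $\Gamma$. We
denote its torsion and curvature by $T$ and $R$, and put
$Ric(Y,Z)=\tr[X\mapsto R(X,Y)Z]$. Two complex connections are
\emph{equivalent} if their difference is
\begin{equation}\label{equiv}
(X,Y)\longmapsto\phi(X)Y+\psi(Y)X
\end{equation}
for some complex $1$-forms $\phi,\psi$. If both are torsionless, then
$\phi=\psi$, and this is projective equivalence. The foliation is
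\emph{transversally projective} if the slices carry real torsionless
connections that the transition maps preserve up to equivalence.

A map $h:B\to\C\PP^s$ is a \emph{totally real immersion} if $dh$ extends to an
isomorphism of $T^cB$ onto $h^*T^{1,0}\C\PP^s$. For a local lift $H$ of $h$ to
$\C^{s+1}$, this means that $H,\partial_1H,\dots,\partial_sH$ is a basis of
$\C^{s+1}$ at each point.

\begin{definition}
A \emph{complex homographic structure} of $\F$ is a maximal atlas of maps
$h_\alpha:U_\alpha\to\C\PP^s$ that are pullbacks of totally real immersions of
slices and satisfy $h_\beta=g_{\beta\alpha}\circ h_\alpha$, with locally constant
$g_{\beta\alpha}\in PGl(s+1,\C)$.
\end{definition}

If the $h_\alpha$ and $g_{\beta\alpha}$ can be taken real, we get the
\emph{transversally homographic}, i.e., transversally projectively flat,
foliations of \cite{V}.

\begin{proposition}\label{flat}
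i) If $h$ is a totally real immersion, $g\in PGl(s+1,\C)$, and $g\circ h=h$ on a
nonempty open set, then $g=1$.
ii) If $\F$ has a complex homographic structure, then the bundle
$\PP(\C\oplus N^c)$ admits a flat $PGl(s+1,\C)$-connection, and the real
Pontryagin classes of $N$ of positive degree vanish.
\end{proposition}

\begin{proof}
i) For a matrix $\tilde g$ representing $g$ we have $\tilde gH=\lambda H$. The
continuous function $\lambda$ takes its values among the eigenvalues of
$\tilde g$, so it is locally constant. Differentiation gives
$\tilde g\,\partial_kH=\lambda\,\partial_kH$, whence $\tilde g=\lambda\,Id$.

ii) By i), the $g_{\beta\alpha}$ form a cocycle. It defines a flat
$\C\PP^s$-bundle $\mathcal P$, and the $h_\alpha$ define a section of
$\mathcal P$. The section reduces the structure group to the stabilizer
$Gl(s,\C)\ltimes\C^s$ of a point, and hence to $Gl(s,\C)$. The associated vector
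bundle is the vertical tangent bundle along the section, which the $dh_\alpha$
identify with $N^c$. Therefore $\mathcal P\cong\PP(E)$, where $E=\C\oplus N^c$.
Now $\mathrm{End}\,E$ is flat and $E\cong E^*$, so $ch(E)^2=(s+1)^2$ in real
cohomology. It follows that $ch(E)=s+1$.
\end{proof}

\section{Tautological almost complex structures}

\begin{definition}
A complex structure $\I$ of the transversal bundle of $\hat\F$ is
\emph{tautological} if $Q_*\circ\I_J=J\circ Q_*$ for every $J\in\Z(\F)$.
Suppose that $\I$ is also projectable. It is \emph{integrable} if its Nijenhuis
tensor on the slices vanishes, and \emph{vertically integrable} if this tensor
vanishes whenever one argument is tangent to a fiber of $Q$.
\end{definition}

Both structures $\I_1,\I_2$ of \cite{V} are tautological. Notice that the
definition prescribes neither a horizontal distribution nor the complex
structure of the fibers.

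In this section we work on an oriented slice $B\subseteq\R^s$. Put $V=\C^s$, let
$G$ be the Grassmannian of $q$-planes of $V$, and let $W$ denote both a point of
$G$ and the tautological bundle. The map $J\mapsto W=\ker(J+\sqrt{-1})$
identifies $\Z^+(B)$ with $B\times D$, where $D$ is one of the two components of
$\{W\in G:W\cap\bar W=0\}$. Recall that $T^{1,0}G=\Hom(W,V/W)$.

Each splitting of the coordinates of $\R^s$ into two groups $(x^a,y^i)$,
$a,i=1,\dots,q$, gives a chart $p=(p^i_a)\in\C^{q\times q}$ of $G$, and these
charts cover $G$. With the summation convention, $W$ is spanned by the vectors
$e_a$ and annihilated by the forms $\beta^i$, where
\begin{equation}
e_a=\frac{\partial}{\partial x^a}+p^i_a\frac{\partial}{\partial y^i},
\qquad \beta^i=dy^i-p^i_a\,dx^a .
\end{equation}
In the chart, $D$ is given by one of the two inequalities $\pm\det\im p>0$.

\begin{proposition}\label{local}
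The vertically integrable tautological structures on $B\times D$ correspond
bijectively to the sections $f$ of $\Hom(W\otimes W,V/W)$ over $B\times D$ that
are holomorphic along $D$. The bundle of $(0,1)$-vectors of the structure is
\begin{equation}\label{C}
\Cc=T^{0,1}D\oplus\{w+f(w,\cdot)\;:\;w\in W\}.
\end{equation}
If $q=1$, all these structures are integrable.
\end{proposition}

\begin{proof}
An almost complex structure with $(0,1)$-bundle $\Cc$ is tautological iff
$Q_*\Cc=W$. In that case $\Cc_0=\Cc\cap\ker Q_*$ has rank $q^2$, and vertical
integrability means that $[v,X]$ is a section of $\Cc$ for all sections $v$ of
$\Cc_0$ and $X$ of $\Cc$. Assume that this holds. Since $\beta^i$ vanishes on
$\Cc$,
\[
0=d\beta^i(v,X)=-dp^i_a(v)\,dx^a(X).
\]
The numbers $dx^a(X)$ are arbitrary, so $dp^i_a(v)=0$. Comparing ranks, we get
$\Cc_0=T^{0,1}D$. Hence $\Cc$ has the form (\ref{C}) for a unique smooth $f$.

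Conversely, (\ref{C}) satisfies $\Cc\cap\bar\Cc=0$ for every smooth $f$, and so
defines a tautological structure. In a chart, $\Cc$ is spanned by the
$\partial/\partial\bar p^j_c$ and the fields
$X_b=e_b+f^i_{ba}\,\partial/\partial p^i_a$. The bracket
\[
\Big[\frac{\partial}{\partial\bar p^j_c},X_b\Big]=
\frac{\partial f^i_{ba}}{\partial\bar p^j_c}\,\frac{\partial}{\partial p^i_a}
\]
belongs to $\Cc$ only when it is zero. Thus vertical integrability is equivalent
to the holomorphy of $f$ along $D$. If $q=1$, there is no other bracket to
check.
\end{proof}

In particular, an integrable tautological structure always induces the standard
complex structure on the fibers. This contains the non-integrability of $\I_2$.

A complex connection $\nabla$ on $B$, pulled back to $Q^*T^cB$, defines
\begin{equation}\label{Cnabla}
\Cc_\nabla=\{X\in T^c\Z^+(B)\;:\;Q_*X\in W,\ \nabla_XW\subseteq W\}.
\end{equation}
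Since $\beta^i(\nabla_Xe_a)=dp^i_a(X)+\beta^i(\Gamma(Q_*X,e_a))$, this is
(\ref{C}) with $f=-r(\Gamma)$, where, for $A\in\Hom(V\otimes V,V)$,
\[
r(A)(w,w')=A(w,w')\bmod W\qquad(w,w'\in W).
\]
We denote the resulting vertically integrable structure by $\I_\nabla$. It
depends only on the equivalence class of $\nabla$. For a real connection it is
the structure $\I_1$ of \cite{V}.

The first step of the next proof is an elementary manifestation of the
pseudoconcavity of the flag domain $D$; see \cite{HHL} for the general
phenomenon.

\begin{lemma}\label{ext}
If $q\geq2$, the map
\[
r:\Hom(V\otimes V,V)\longrightarrow H^0(D,\Hom(W\otimes W,V/W))
\]
is onto, and its kernel consists of the tensors (\ref{equiv}).
\end{lemma}

\begin{proof}
We first extend the holomorphic sections from $D$ to $G$. Over a chart the
bundle is trivial, and $D$ is the tube $\{p:\im p\in\Omega\}$ over a component
$\Omega$ of $Gl(q,\R)$. Bochner's theorem \cite[Theorem 2.5.10]{Ho} states that a
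holomorphic function on a connected open tube extends to the convex hull of the
tube. If $Y\in\Omega$, then $\epsilon Y\in\Omega$ for all the diagonal matrices
$\epsilon$ with entries $\pm1$ and determinant $1$. Since $q\geq2$, the average
of the matrices $\epsilon Y$ is $0$. So the convex hull of $\Omega$ is an open
cone containing $0$, i.e., the whole space. Hence a section extends to each
entire chart. The intersection of two charts is connected and meets $D$, so the
extensions agree.

On $G$, our bundle is the sum of the irreducible homogeneous bundles
$S^2W^*\otimes V/W$ and $\wedge^2W^*\otimes V/W$. By the Borel--Weil theorem
\cite{Bt}, the space of holomorphic sections of such a bundle is either zero or
an irreducible $Gl(V)$-module. The map $r$ sends $S^2V^*\otimes V$ and
$\wedge^2V^*\otimes V$ equivariantly to these two spaces. Neither map is zero.
Indeed, choose $W$, independent $w,w'\in W$, and a symmetric or skew $A$ with
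$A(w,w')\notin W$. Therefore both maps are onto.

Finally, each of $S^2V^*\otimes V$ and $\wedge^2V^*\otimes V$ is the sum of its
trace-free part, which is irreducible, and of the tensors
$\phi(X)Y\pm\phi(Y)X$. The latter are killed by $r$, so $r$ is injective on the
former.
\end{proof}

\begin{theorem}\label{conn}
If $q\geq2$, every vertically integrable tautological structure on $\Z^+(B)$ is
$\I_\nabla$ for a complex connection $\nabla$, which is unique up to
equivalence.
\end{theorem}

\begin{proof}
Let $f$ be given by Proposition \ref{local}. By Lemma \ref{ext}, for each
$x\in B$ there is a unique $\Gamma_x$, with both traces zero, such that
$f(x,\cdot)=-r(\Gamma_x)$. The space of such tensors is finite dimensional, so
$\Gamma_x$ is a linear function of the values of $f(x,\cdot)$ at finitely many
fixed points of $D$. Hence $\Gamma$ is smooth. Uniqueness follows from the
description of $\ker r$.
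\end{proof}

\section{Existence of projectable structures}

\begin{theorem}\label{proj}
Let $\F$ have codimension $2q\geq4$. Then $\hat\F$ has a projectable, vertically
integrable, tautological structure iff $\F$ is transversally projective.
\end{theorem}

\begin{proof}
If the connections $\nabla^\alpha$ define a transversal projective structure,
the structures $\I_{\nabla^\alpha}$ are preserved by the transition maps. This
implication is due to Vaisman \cite{V}.

Conversely, Theorem \ref{conn} gives a complex connection $\nabla$ on each
oriented slice, and the transition maps of $\F^o$ preserve these connections up
to equivalence. The real part of $\nabla-\frac12T$ is a real torsionless
connection. Adding (\ref{equiv}) to $\nabla$ changes it by the projective
transformation with the form $\frac12\mathrm{Re}(\phi+\psi)$. Each slice of $\F$
thus receives two real torsionless connections, one for each orientation. Their
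average is preserved, up to equivalence, by all the transition maps of $\F$.
\end{proof}

Vertical integrability cannot be omitted, for any $q\geq2$.

\begin{example}
Let $\F$ be the suspension of the diffeomorphism
\[
\varphi(u)=\big(2u^1,\;4(u^2+(u^1)^2),\;8u^3,\;u^4,\dots,u^s\big)
\]
of $\R^s$. For every connection we have
$(\varphi^*\Gamma)^2_{11}=\Gamma^2_{11}+2$ at the origin, while (\ref{equiv})
does not change $\Gamma^2_{11}$. So $\F$ is not transversally projective.

On the other hand, $\varphi$ generates a proper action of $\mathbf Z$ on
$\Z(\R^s)$. Indeed, if $d\varphi^n$ sends a point of a given compact subset of
$\Z(\R^s)$ into the same subset, the ratio of its two largest singular values is
bounded independently of $n$. This is because the singular values of a complex
linear map, for Hermitian metrics, come in equal pairs. But for $n>0$,
$d\varphi^n$ is the direct sum of the $1\times1$ block $8^n$ and a block whose
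norm is locally uniformly $O(n4^n)$. Hence $n$ is bounded above and, by symmetry,
below. The action is therefore proper and free.

The structures (\ref{C}) with $f$ merely smooth are the sections of a natural
affine bundle over $\Z(\R^s)$. A section over the quotient manifold gives a
projectable tautological structure of $\hat\F$.
\end{example}

For $\I_2$, the existence condition of \cite[Theorem 4.2]{V} is a transversal
projective structure together with the vanishing of a cohomology class. It has
a simpler form.

\begin{proposition}
For every $q\geq1$, a Bott connection with a projectable $\I_2$ exists iff $N$
has a projectable connection, i.e., iff the Atiyah class of $\F$ vanishes.
\end{proposition}

\begin{proof}
By \cite[Proposition 3.2]{V}, the structure $\I_2$ of $\nabla$ is projectable iff,
locally, $\nabla=\nabla^\alpha+\sigma_\alpha\otimes Id$, with $\nabla^\alpha$
projectable and $\sigma_\alpha$ a $1$-form that vanishes on the leaves. This
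gives sufficiency. Conversely, let $\tau(X)=\tr T(X,\cdot)$ and $\tau_\alpha$ be
the traces of the torsions of $\nabla$ and $\nabla^\alpha$. Then
$\tau=\tau_\alpha+(s-1)\sigma_\alpha$, and the global connection
\[
\nabla-\frac1{s-1}\,\tau\otimes Id=\nabla^\alpha-\frac1{s-1}\,\tau_\alpha\otimes Id
\]
is projectable.
\end{proof}

\section{The integrability conditions}

In this section $q\geq2$. We start on an oriented slice $B$, with the criterion
of \cite{OR} in its complex form \cite[Theorem 1.1]{Pa}.

\begin{lemma}\label{crit}
$\I_\nabla$ is integrable iff, at each point of $B$ and for all $W\in G$,
\[
T(W,W)\subseteq W,\qquad R(W,W)W\subseteq W .
\]
\end{lemma}

\begin{proof}
Let $X,Y$ be sections of $\Cc_\nabla$, and $w$ a section of $W$. By
(\ref{Cnabla}) we have, modulo $W$,
\[
T(Q_*X,Q_*Y)\equiv-Q_*[X,Y],\qquad R(Q_*X,Q_*Y)w\equiv-\nabla_{[X,Y]}w .
\]
So $\Cc_\nabla$ is involutive iff the conditions hold for $W\in D$. They then
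hold on $G$ by analytic continuation.
\end{proof}

Let $h:B\to\C\PP^s$ be a totally real immersion with a local lift $H$. We write
$wH$ for the derivative of $H$ along a complex vector $w$, and define
\begin{equation}
\Phi_h:\Z^+(B)\to Gr_{q+1}(\C^{s+1}),\qquad
\Phi_h(x,W)=\C H(x)+\{wH:w\in W\}.
\end{equation}
This map does not depend on the lift.

\begin{proposition}\label{charts}
i) $\Phi_h$ is a local diffeomorphism. The pullback $\I_h$ of the complex
structure of the Grassmannian is tautological, and $\I_{g\circ h}=\I_h$ for
$g\in PGl(s+1,\C)$.

ii) If $\I_h=\I_{h'}$, then $h'=g\circ h$ for a locally constant
$g\in PGl(s+1,\C)$.

iii) Every integrable tautological structure on $\Z^+(B)$ is, over a
neighborhood of each point of $B$, of the form $\I_h$.
\end{proposition}

\begin{proof}
i) Since $H,\partial_1H,\dots,\partial_sH$ is a basis, the formula
\begin{equation}\label{gauss}
XYH=(\nabla_XY)H-P(X,Y)H
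\end{equation}
defines a torsionless complex connection $\nabla$ and a symmetric tensor $P$.
For a complex tangent vector $X$ of $\Z^+(B)$, the $(1,0)$-part of $d\Phi_h(X)$
is the homomorphism $\Phi_h\to\C^{s+1}/\Phi_h$ obtained by differentiating
sections along $X$. By (\ref{gauss}), it is
\[
H\longmapsto(Q_*X)H,\qquad wH\longmapsto(\nabla_Xw)H\pmod{\Phi_h},
\]
where $w$ is a section of $W$. It vanishes iff $X\in\Cc_\nabla$. As $\Cc_\nabla$
contains no nonzero real vector, $d\Phi_h$ is injective. Both manifolds have real
dimension $2q(q+1)$, so $\Phi_h$ is a local diffeomorphism, and
$\I_h=\I_\nabla$. The last assertion follows from $\Phi_{g\circ h}=g\circ\Phi_h$.

ii) Locally, rescale $H$ so that $\det(H,\partial_1H,\dots,\partial_sH)=1$, and
do the same for $H'$. Differentiating the determinant gives
$\tr\Gamma(X,\cdot)=0$, and likewise for $\Gamma'$. By Theorem \ref{conn}, the
torsionless connections $\nabla,\nabla'$ differ by $\phi(X)Y+\phi(Y)X$, whose
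trace is $(s+1)\phi(X)$. Hence $\nabla=\nabla'$. Commuting the third derivatives
of $H$ in (\ref{gauss}), we get
\begin{equation}\label{curv}
R(X,Y)Z=P(Y,Z)X-P(X,Z)Y,
\end{equation}
so that $P=Ric/(s-1)=P'$. Thus the invertible matrices $(H,\partial_kH)$ and
$(H',\partial_kH')$ solve the same first order linear system. They differ locally
by a constant left factor, whose class in $PGl(s+1,\C)$ is unique by Proposition
\ref{flat} i).

iii) By Theorem \ref{conn}, the structure is $\I_\nabla$ for some $\nabla$.
By Lemma \ref{crit}, $r(T)=0$, so $\nabla-\frac12T$ is equivalent to $\nabla$,
and we may assume that $T=0$. After a projective change we may also assume that
$\tr\Gamma(X,\cdot)=0$. Then $\tr R(X,Y)=0$, and $Ric$ is symmetric by the first
Bianchi identity. Put $P=Ric/(s-1)$ and
\[
K(X,Y)Z=R(X,Y)Z-P(Y,Z)X+P(X,Z)Y .
\]
The tensor $K$ satisfies the first Bianchi identity, all its traces vanish, and
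$K(W,W)W\subseteq W$ for all $W\in G$.

We claim that $K=0$. Since $2\leq q<s$, the intersection of the $q$-planes that
contain two vectors $u,v$ is $\spn\{u,v\}$. Hence
$K(u,v)u\in\spn\{u,v\}$. For $u\neq0$, the map $v\mapsto K(u,v)u$ kills $u$, and
induces an endomorphism of $V/\C u$ that preserves every line. This endomorphism
is a scalar, and its trace is zero. So $K(u,v)u\in\C u$ for all $u,v$.

Now fix $v$, and consider the symmetric tensor $A(u,w)=K(u,v)w+K(w,v)u$. Since
$A(u,u)\in\C u$, polarization gives $r(A)=0$. As $A$ is trace-free, Lemma
\ref{ext} gives $A=0$. Thus $K(u,v)w$ is skew in $(u,w)$ as well as in $(u,v)$.
It is therefore totally skew, and the first Bianchi identity proves the claim.

We have obtained (\ref{curv}). Insert it in the second Bianchi identity for
three independent vectors $X,Y,U$. The coefficient of $U$ gives
\begin{equation}\label{cod}
(\nabla_XP)(Y,Z)=(\nabla_YP)(X,Z),
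\end{equation}
which holds for all arguments because $s\geq3$. On the bundle
$\C\varepsilon\oplus T^cB$, define a connection by
\[
\mathcal D_X\varepsilon=X,\qquad \mathcal D_XY=\nabla_XY-P(X,Y)\varepsilon .
\]
Its curvature vanishes on $\varepsilon$ because $T=0$ and $P$ is symmetric, and
on $T^cB$ by (\ref{curv}) and (\ref{cod}). In a local parallel trivialization,
$\varepsilon$ becomes a $\C^{s+1}$-valued function $H$, and a vector $X$ becomes
$XH$. Hence $h=[H]$ is a totally real immersion that satisfies (\ref{gauss}).
By the proof of i), $\I_h=\I_\nabla$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\F$ be a foliation of codimension $2q\geq4$. The assignment
$\{h_\alpha\}\mapsto\{\I_{h_\alpha}\}$ is a bijection from the complex
homographic structures of $\F^o$ onto the projectable, integrable, tautological
structures of $\hat\F$. Each of the latter is transversally modelled on
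$Gr_{q+1}(\C^{2q+1})$, with transition maps in $PGl(2q+1,\C)$.

If such a structure exists, $\F$ is transversally projective, and the real
Pontryagin classes of $N$ of positive degree vanish.
\end{theorem}

\begin{proof}
The construction of $\I_h$ commutes with diffeomorphisms of the slices. Hence,
by Proposition \ref{charts} i), a complex homographic structure of $\F^o$ defines
a projectable, integrable, tautological structure, with the transversal
holomorphic charts $\Phi_{h_\alpha}$.

Conversely, let $\I$ be such a structure, and consider all the totally real
immersions $h$ of open subsets of oriented slices such that $\I_h=\I$. By iii),
their domains cover the slices. By ii) and the projectability of $\I$, their
pullbacks to $M^o$ are related by locally constant elements of $PGl(s+1,\C)$. By
i), they form a maximal atlas. The two constructions are inverse to each other.

The last assertions follow from Theorem \ref{proj} and Proposition \ref{flat},
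since $M^o\to M$ induces an injection in real cohomology.
\end{proof}

\begin{remark}\label{real}
If $\I$ is the structure $\I_1$ of a Bott connection, the proof of Proposition
\ref{charts} can be carried out with real $\nabla,H,g$. Then $\F$ is
transversally homographic, and we recover the flatness theorems of \cite{V,BR}.
For $q=2$, flatness must replace the condition $R(X,Y)X=\xi(X,Y)X$ stated in
\cite[(5.22)]{V}. That condition fails for the round sphere $S^4$, whose
structure $\I_1$ is integrable.
\end{remark}

\section{Existence of integrable structures}

For manifolds, the necessary condition of Proposition \ref{flat} is also
sufficient.

\begin{theorem}\label{exist}
Let $M$ be a manifold of dimension $2q\geq4$. Then $\Z(M)$ has an integrable
tautological structure iff the bundle $\PP(\C\oplus T^cM^o)$ admits a flat
$PGl(2q+1,\C)$-connection. The same condition on $M$ is necessary and sufficient
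for the foliation by the fibers of a surjective submersion onto $M$ with
connected fibers.
\end{theorem}

\begin{proof}
The second assertion follows from the first, since the projectable structures of
the lifted foliation are the pullbacks of the structures on $\Z(M)$. Necessity
follows from Theorem \ref{main} and Proposition \ref{flat}.

For sufficiency we use Gromov's theorem \cite[\S2.4]{Gr}, \cite[Chapter 18]{EM},
as in the classical case of totally real immersions into $\C^s$. Let
$\mathcal R$ be an open subset of the $1$-jet space of a fiber bundle. A
\emph{principal subspace} is an affine space of jets with a given value and a
given restriction to a tangent hyperplane of the base. Suppose that, for each
principal subspace, every component of its intersection with $\mathcal R$ has the
whole subspace as its convex hull. The theorem states that, if $\mathcal R$ has a
continuous section over the base, then the bundle has a smooth section whose
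$1$-jet lies in $\mathcal R$.

Fix a flat connection on $\mathcal P=\PP(\C\oplus T^cM^o)$. A $1$-jet of a
section at $x$ consists of a point $z\in\mathcal P_x$ and the covariant
differential $\ell:T_xM^o\to T_z\mathcal P_x$. Let $\mathcal R$ be the open set
of the jets for which $\ell$ sends a real basis to a complex basis. A principal
subspace is a copy of $\C^s$, parametrized by the value of $\ell$ on one vector.
Its intersection with $\mathcal R$ is either empty or the complement of a complex
hyperplane. Such a complement is connected, and its convex hull is $\C^s$.

Along the section $[1:0]$, the vertical tangent bundle of $\mathcal P$ is
$T^cM^o$. Hence the inclusion $TM^o\subset T^cM^o$ defines a section of
$\mathcal R$. Gromov's theorem yields a section of $\mathcal P$ whose expressions
in the flat local trivializations are totally real immersions. They form a
complex homographic structure of $M^o$, and Theorem \ref{main} applies.
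\end{proof}

\begin{corollary}\label{top}
Let $M$ be connected, of dimension $2q\geq4$.

i) If $M$ is stably parallelizable, $\Z(M)$ has an integrable tautological
structure.

ii) If $M$ is simply connected, such a structure exists iff $T^cM$ is trivial.

iii) If $q=2$, such a structure exists unless $M$ is closed and orientable with
nonzero signature, in which case it does not exist.
\end{corollary}

\begin{proof}
A stably trivial complex vector bundle of rank $k$ over a manifold of dimension
at most $2k$ is trivial. Theorem \ref{exist} now gives i), and the sufficiency in
ii).

If $M$ is simply connected, a flat bundle is trivial. So existence implies
$\C\oplus T^cM\cong L^{\oplus(s+1)}$ for a line bundle $L$. We have
$2c_1(T^cM)=0$, and $H^2(M,\mathbf Z)$ has no torsion. Thus $L$ is trivial, and so
is $T^cM$.

For iii), the structure group of $T^cM^o$ reduces to $SU(4)$. The only
obstruction to its triviality is therefore $c_2=-p_1\in H^4(M^o,\mathbf Z)$. This
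group is zero if $M$ is not compact. If $M$ is closed, $p_1$ evaluates to three
times the signature on each component of $M^o$. If $M$ is not orientable, this
signature is zero, since $M^o$ has an orientation reversing involution. Finally,
a nonzero signature is excluded by Theorem \ref{main}.
\end{proof}

A closed simply connected manifold of dimension $s\geq2$ with a flat real
projective structure covers $\R\PP^s$ by its developing map, so it is a sphere.
Hence, for every $q\geq2$, the twistor space of $S^2\times S^{2q-2}$ has
integrable tautological structures, although no real connection defines one.

The tautological hypothesis is essential for these results. Gindi \cite{Gi}
showed that the twistor space of a complex manifold has a complex structure for
which $Q$ is holomorphic. This applies to $\C\PP^2$, which is excluded by
Corollary \ref{top} iii).

We end the section with two foliations whose leaves are dense. Let $\Sigma$ be a
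closed oriented surface of large genus. Its fundamental group maps onto a free
group of large rank, so it has a homomorphism $\rho$ with dense image into a given
compact connected Lie group. If that group acts transitively on $S$, the
suspension $M=(\tilde\Sigma\times S)/\pi_1\Sigma$ has a foliation with dense
leaves and with the closed transversal $S$.

\begin{example}
Let $SU(3)$ act on $S=SU(3)$ by left translations. The natural map
$S\to\PP(\C^{3\times3})=\C\PP^8$ is equivariant. It is a totally real immersion,
because $\C\,Id\oplus su(3)^c=\C^{3\times3}$. So $\hat\F$ has a projectable,
integrable, tautological structure. But $\F$ is not transversally homographic,
since $S$ is closed, simply connected, and not a sphere.
\end{example}

\begin{example}
Let $SO(3)\times SO(2q-1)$ act on $S=S^2\times S^{2q-2}$, $q\geq2$. The foliation
is Riemannian, hence transversally projective. The bundle $N\oplus\R^2$ is the
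pullback of an orientable bundle over $\Sigma$, so $N^c$ is stably trivial, and
therefore trivial. Nevertheless, $\hat\F$ has no projectable, integrable,
tautological structure.

Indeed, by Theorem \ref{conn}, such a structure would be given on $\Z^+(S)$ by a
connection $\nabla^0+A$, where $\nabla^0$ is the Levi-Civita connection of the
product of the unit spheres and $A$ is a uniquely determined tensor with both
traces zero. The tensor $A$ is invariant under the image of $\rho$, hence under
the whole group. The linear isotropy groups contain $-Id$, so $A=0$. Now take
orthonormal vectors $u,v_1$ tangent to the first factor, and $v_2\neq0$ tangent to
the second. Then
\[
R(u,v_1+v_2)u=-v_1\notin\spn\{u,v_1+v_2\},
\]
which contradicts Lemma \ref{crit}. Thus the bundle condition of Theorem
\ref{exist} is not sufficient for foliations, even for transversally projective
ones.
\end{example}

\section{The case of codimension two}

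For $q=1$, the fiber $D$ is a half-plane, and Lemma \ref{ext} fails. By
Proposition \ref{local}, the integrable tautological structures over a slice with
coordinates $(x,y)$ are those whose $(0,1)$-bundle is spanned by
\[
\frac{\partial}{\partial\bar p},\qquad
X=\frac{\partial}{\partial x}+p\frac{\partial}{\partial y}
+f(x,y,p)\frac{\partial}{\partial p},
\]
where $f$ is smooth for $p\notin\R$ and holomorphic in $p$. Under a change of
coordinates,
\begin{equation}\label{ode}
\tilde p=\frac{X\tilde y}{X\tilde x},\qquad
\tilde f=\frac{X\tilde p}{X\tilde x}.
\end{equation}
These are the transformation rules of $y'$ and $y''$. Hence the projectable,
integrable, tautological structures of $\hat\F$ are exactly the families of
equations $y''=f(x,y,y')$, with $f$ as above, that are preserved by the transition
maps. A projective structure gives the equation with $f=-\beta(\Gamma(e,e))$, a
polynomial of degree at most three in $p$ with smooth coefficients. We now show
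that the other equations give new foliations, so that the bound $q\geq2$ in
Theorems \ref{proj} and \ref{main} is optimal.

\begin{theorem}
There is a foliation $\F$ of codimension two on a closed four-manifold such that
$\hat\F$ has a projectable, integrable, tautological structure, but $\F$ is not
transversally projective.
\end{theorem}

\begin{proof}
Let $\mu=(1+\sqrt5)/2$. The matrix
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ has the eigenvalues
$\mu^{\pm2}$. Let $(y,w)$ be linear coordinates on $\R^2$ that diagonalize it.
Let $M$ be the quotient of $\R\PP^1\times\R^2\times\R$ by the group generated by
the translations of $\R^2$ by the standard integer lattice and by
\[
(x,y,w,t)\longmapsto(\mu x,\mu^2y,\mu^{-2}w,t+1).
\]
This is a closed manifold, and the fibers of $(x,y)$ define a foliation $\F$ on
it. Projectable objects of $\F$ are the objects on $\R\PP^1\times\R$ that are
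invariant under $(x,y)\mapsto(\mu x,\mu^2y)$ and under certain translations of
$y$.

For $x\neq\infty$, put
\[
f(x,y,p)=-\frac{2p}{x+p}.
\]
This function is smooth, and holomorphic in $p$, for $p\notin\R$. By (\ref{ode}),
invariance under the scaling means $f(\mu x,\mu^2y,\mu p)=f(x,y,p)$, which holds.
Invariance under the translations is clear. In the coordinates $(\xi,y)$,
$\xi=1/x$, formulas (\ref{ode}) read
\begin{equation}\label{inf}
\tilde p=-x^2p,\qquad \tilde f=2x^3p+x^4f .
\end{equation}
For our $f$ they give
\[
\tilde f=\frac{2\xi^2\tilde p^{\,2}}{1-\xi^3\tilde p},
\]
which is smooth, and holomorphic in $\tilde p$, for all $\xi\in\R$ and
$\tilde p\notin\R$. Thus $f$ defines an invariant structure over
$\R\PP^1\times\R$.

Suppose now that there is an invariant projective structure, and let $a(x,y)$ be
the coefficient of $p$ in its cubic polynomial, for $x\neq\infty$. Invariance
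under the scaling gives
\[
a(x,y)=\mu^{-n}a(\mu^{-n}x,\mu^{-2n}y)\qquad(n\geq0).
\]
Letting $n\to\infty$, we get $a=0$. By (\ref{inf}), the coefficient of $\tilde p$
in the transformed polynomial is then $-2/\xi$. It does not extend smoothly to
$\xi=0$, a contradiction.
\end{proof}

\end{document}
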